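# Non-identical multiplexing creates stable chimera states at every coupling strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Ghosh, Zakharova and Jalan indicate that a non-identical second layer widens the coupling range in which a sparse ring of chaotic logistic maps shows chimeras. We prove, in the same model, that every coupling strength can be reached. For every $\varepsilon\in(0,1]$ and every fixed ring degree, a suitable regular second layer of bounded degree creates a periodic chimera with any prescribed coherent fraction. The state is exponentially stable, uniformly in the network size. An isolated sparse ring has no such state at any coupling, and no second layer creates one in a sparse ring whose degree diverges. For the nearest-neighbour ring we also give large-amplitude chimeras in closed form. They show that neither a denser second layer nor hubs are necessary.

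## 1. Introduction.

Identical oscillators can split into a coherent and an incoherent group. Such chimera states were discovered in nonlocally coupled phase oscillators [1,2]. They were later found in rings of chaotic maps, where the motion can be periodic in time and disordered in space [3].

A multiplex network offers an indirect way to produce them, since one layer can be left untouched while the other is rewired. Ghosh, Zakharova and Jalan [4] simulated two layers of 100 logistic maps. They found chimeras in a sparse ring when the second layer was a denser ring, or a sparse random or scale-free graph, and suggested that high-degree nodes are responsible. Later numerical studies used weak multiplexing of neural oscillators [5] and inter-layer delays [6]; see [7] for a review. Winkler et al. [8] derived an approximate onset condition for multiplexed logistic maps. Rigorous work on chimeras of maps has treated global coupling, through self-consistent transfer operators [9] and transverse Lyapunov exponents [10]. We know of no earlier proof that multiplexing creates a stable chimera in the model of [4].

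We determine which sparse rings can be given a chimera whose stability survives as the network grows. We first exclude isolated rings and rings of diverging degree. We then construct (i) a second layer for every fixed degree and every coupling, and (ii) explicit large-amplitude states for the nearest-neighbour ring. All results are analytical.

## 2. Model.

The first layer is a ring of $N$ nodes with $P$ neighbours on each side. The second layer is an undirected, unweighted graph with adjacency matrix $A^{(2)}$ and degrees $k_i$. With $f(z)=4z(1-z)$ and $\eta=\varepsilon/(2P+1)$, the model of [4] is

$$
\begin{aligned}
x_i(t+1)&=(1-\varepsilon)f(x_i(t))+\eta\sum_{0<|j-i|\le P}f(x_j(t))+\eta f(y_i(t)),\\
y_i(t+1)&=(1-\varepsilon)f(y_i(t))+\frac{\varepsilon}{k_i+1}\Big[\sum_jA^{(2)}_{ij}f(y_j(t))+f(x_i(t))\Big].
\end{aligned}\tag{1}
$$

We denote this map of $[0,1]^{2N}$ by $\mathcal F$ and use the maximum norm.

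Consider a family of orbits with $N\to\infty$. Following the coherence criterion of [3,4], for a point $\xi$ of the circle put

$$
\operatorname{osc}(\xi)=\lim_{\delta\to0}\limsup_{N\to\infty}\limsup_{t\to\infty}\ \max_{|i/N-\xi|,\,|j/N-\xi|<\delta}|x_i(t)-x_j(t)|.
$$

The family is *coherent* at $\xi$ if $\operatorname{osc}(\xi)=0$, and *incoherent* there otherwise. It is a *chimera* if it is coherent on one arc and incoherent on another.

The family is *uniformly stable* if there are $\rho,C>0$ and $\sigma<1$, independent of $N$, such that a perturbation of size $r\le\rho$, made at any time, has size at most $C\sigma^sr$ after $s$ steps.

**Lemma 1.** For each $T$ there is $\rho>0$, independent of the network, with the following property. If $\|D\mathcal F^T(z)\|\le1/4$ and $\|\mathcal F^T(z)-z\|\le\rho/2$, then $\mathcal F^T$ is a $1/2$-contraction of the $\rho$-ball about $z$. Its fixed point lies within $2\|\mathcal F^T(z)-z\|$ of $z$.

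*Proof.* The map $\mathcal F$ applies $f$ to each coordinate and then a stochastic matrix. The second derivative of $\mathcal F^T$ is therefore bounded in terms of $T$ alone. Apply the contraction principle. ∎

## 3. Absence of stable chimeras in an isolated sparse ring.

**Theorem 1.** Let $0\le\varepsilon\le1$ and $P/N\to0$. Suppose that the ring is isolated, or that $P\to\infty$ and the second layer is arbitrary. Then no uniformly stable family is coherent at any point.

The reason is that a coherent domain much wider than $P$ moves like a single chaotic map.

*Proof.* Choose $r\le\rho$ with $Cr<1/4$. Since $f$ is conjugate to the full tent map, some iterate $f^s$ maps every subinterval of length $r/2$ onto $[0,1]$.

Assume coherence at $\xi$, and let $0<\nu<r/2$. There is a window about $\xi$, of width proportional to $N$, in which all $x_i$ lie within $\nu$ of the central value $a$ for large $N$ and $t$. Pick $a'$ with $|a'-a|\le r/2$ and $|f^s(a')-f^s(a)|\ge1/2$. Replacing all $x_i$ in the window by $a'$ is a perturbation of size at most $r$.

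For large $N$ the window contains all nodes within $sP$ of its centre. After $s$ steps the central values of the two orbits are thus within $4^s(\nu+s\eta)$ of $f^s(a)$ and $f^s(a')$. Here $\eta$ is replaced by $0$ for the isolated ring and tends to $0$ otherwise. For small $\nu$ and large $N$, the two values differ by more than $1/4$, a contradiction. ∎

## 4. Chimeras at every coupling upon multiplexing with a regular layer.

When $P$ is fixed, a second layer can always remove this obstruction.

**Theorem 2.** For every $P\ge1$ and every $\varepsilon\in(0,1]$ there is a finite regular graph $H$ with the following property. Let $0<g<1$, and let $N$ run through the multiples of $|H|$. For a second layer formed by $N/|H|$ suitably labelled copies of $H$, system (1) has a uniformly stable periodic chimera. It is coherent on three open arcs of total length $g$ and incoherent on the remaining arc. The same networks work on an open interval of couplings containing $\varepsilon$.

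All nodes of the second layer have the same degree, which does not depend on $N$. The layer is therefore sparse and has no hubs.

The proof has three parts. Inside a coherent domain with a uniform drive, the ring obeys the first equation of

$$
x'=(1-\eta)f(x)+\eta f(y),\qquad y'=f(y).\tag{2}
$$

Appendix A shows that, for every $\eta$, some periodic drives $y$ make $x$ contract. These drives are themselves unstable orbits of $f$.

Appendix B builds a system of three classes of nodes with a superstable orbit that follows such drives closely. Twice per period, two classes pass exactly through the critical point $1/2$, which erases their perturbations. Later the classes arrive at mirror-image positions about $1/2$, so that $f$ folds them together again.

Appendix C realizes the three classes by a regular graph and includes the feedback from the ring. The ring is coherent where it faces one class and incoherent where it faces a mixture.

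Several ingredients have earlier sources. Dettmann [11] obtained stable orbits of coupled Chebyshev maps from a passage through the critical point followed by a long stay near a fixed point. The stability of a cluster against splitting goes back to Kaneko [12]. Our alternation between two-cluster states resembles slow switching [13], and iterating curves over an expanding base follows Viana [14].

## 5. Large-amplitude chimeras in the nearest-neighbour ring.

In Theorem 2 the incoherence has small amplitude, and its position is set by the wiring. For $P=1$ both restrictions can be lifted.

**Theorem 3.** Let $P=1$, $0.5\le\varepsilon\le0.58$ and $0<g<1$.

(a) A relabelled copy of the ring, used as second layer, gives a uniformly stable period-two chimera with coherent fraction $g$ and jumps larger than $0.36$.

(b) There is a rotation-invariant second layer of bounded degree for which exponentially many (in $N$) uniformly stable chimeras with coherent fraction $g$ coexist.

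*Proof.* We use a balanced colouring in the sense of [15]. Give each node a sign, so that exactly one third of its neighbours, counting the mirror node, have the opposite sign. Put $\alpha=\varepsilon/3$ and $\lambda=1-2\alpha\in[46/75,2/3]$. In the coordinate $w=2z-1$, the map $f$ becomes $w\mapsto1-2w^2$. Substitution shows that the two sign classes exchange the values $p$ and $q$ at each step if

$$
p+q=s=\frac1{2\lambda},\qquad p-q=d=\sqrt{2-s-s^2}.
$$

Here $0.72<d<0.83$, and the jump in $z$ is $d/2$.

Under the linearized dynamics, the largest perturbations at the nodes holding $p$ and $q$ are bounded, after one step, by applying

$$
B=4\begin{pmatrix}\alpha p&(1-\alpha)|q|\\(1-\alpha)p&\alpha|q|\end{pmatrix}.
$$

The diagonal entries are below $1$, so the spectral radius is below $1$ if $\det(I-B)>0$. Using $4pq=2s^2+s-2$, we find

$$
\det(I-B)=\begin{cases}8\lambda-3/\lambda,&q\ge0,\\ 3+2/\lambda-8\lambda-2(1-\lambda)d,&q<0.\end{cases}
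$$

The first expression is positive because $\lambda^2>3/8$. The second exceeds $2/3-0.65$. Lemma 1 now gives uniform stability.

(a) Take any cyclic sign sequence $\sigma_i$ whose runs have length at least two. Let $\pi$ exchange the two nodes adjacent to each sign change and fix all others. In the second layer, join $\pi(i)$ to $\pi(i+1)$ and give $\pi(i)$ the sign $-\sigma_i$.

In either layer, a node inside a run has two like neighbours and an opposite mirror node. A node at the end of a run has one opposite neighbour and a like mirror node. The colouring is therefore balanced. Take one run of length $gN+O(1)$, followed by an arbitrary sequence of runs of lengths two and three.

(b) Let $h$ be a large multiple of four and $N=2hn$. Join $i$ to $i+jn$ for every nonzero even $j$ modulo $2h$, and for $j=\pm1,\pm3,\dots,\pm(h/2-1)$. Assign signs as in (a), with $\sigma_{i+n}=-\sigma_i$.

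The ring nodes are still balanced. A second-layer node has $h/2$ or $h/2+1$ opposite neighbours out of $3h/2$. The orbit equations and the bound by $B$ thus hold up to $O(1/h)$. For large fixed $h$, Lemma 1 gives a uniformly stable orbit within $O(1/h)$ of each pattern.

In each block of $n$ nodes take one run of length $gn+O(1)$, and otherwise runs of lengths two and three. There are exponentially many choices, and the short runs are incoherent. Starting from the two-valued pattern, $x_i(t)$ is constant on each long run except within $t+2$ nodes of its ends. Convergence is uniform in $N$, so the limit orbit is coherent there. ∎

In (a), the measure $g_0$ used in [4], which is the fraction of nodes with negligible discrete curvature, can be read off exactly. With $R$ runs it equals $1-2R/N$ at all times. For $g=1/2$ and equal numbers of the two short runs, $g_0\to0.6$. This is the middle of the chimera band used in [4].

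## 6. Conclusion.

For large sparse rings, multiplexing creates chimeras that are impossible in isolation. If the ring degree is fixed, a suitable second layer does so at every positive coupling. If the degree diverges, no second layer does so at any coupling. Hubs are never required, and for the nearest-neighbour ring even a mismatch in link density is unnecessary.

The layer in Theorem 2 is designed for the given $P$ and $\varepsilon$. Its degree and the period are large, while the basin and the amplitude of incoherence are small. All four are controlled independently of $N$, but we have not estimated them. The theorems do not cover the random layers of fixed size simulated in [4]. Whether a typical random layer gives a uniformly stable chimera remains open.

## Appendix A. Drives that contract the ring.

Fix $\eta\in(0,1/3]$ and set
$$\vartheta=\sqrt{1-\eta},\qquad\Lambda=2\vartheta<2,\qquad b=2\vartheta^2>1.$$
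The letters $c,C$ denote positive constants, and $\asymp$ means equality up to such factors.

**Angle coordinates.** Write $z=\sin^2(\pi Z/2)$ with $Z\in[0,1]$. Then $f$ becomes $\tau(Z)=1-|1-2Z|$. If $z'=\sum_jw_jf(z_j)$ is a convex combination, increments of the angles satisfy

$$
|\Delta Z'|^2\le4\sum_jw_j|\Delta Z_j|^2.\tag{A1}
$$

Indeed, with $F_j=f(z_j)$ we have $|dz'|\le2\pi\sum w_j\sqrt{F_j(1-F_j)}\,|dZ_j|$. Apply Cauchy–Schwarz and $\sum w_jF_j(1-F_j)\le z'(1-z')$, and integrate along a segment.

Write (2) as $X'=G(X,Y)$, $Y'=\tau(Y)$, and let $E=X-Y$. Then

$$
\partial_XG=b\,\frac{\sin2\pi X}{\sin\pi X'},\qquad|\partial_XG|\le\Lambda,\tag{A2}
$$
$$
c\min(|E|,|X+Y-1|)\le|E'|\le\Lambda|E|.\tag{A3}
$$

For the lower bound, note that $|\tau X-\tau Y|=2\min(|E|,|X+Y-1|)$, and that $x'$ lies beyond the midpoint of the segment from $f(y)$ to $f(x)$. Parametrize this segment by $s\in[0,1]$. By concavity, $z(1-z)$ lies between $2\min(s,1-s)$ and $2$ times its midpoint value. Each half of the segment therefore carries a fixed share of its angular length.

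Let $\varrho(Y)$ be the distance from $Y$ to $\{0,1/2,1\}$. Since $|\sin2\pi Y|\ge4\varrho(Y)$, (A2) gives

$$
|E'/E|,\ |\partial_XG|=b\,e^{O(|E|/\varrho(Y))}\qquad\text{if }0<|E|\le c\varrho(Y).\tag{A4}
$$

**Curves.** A *curve* is a map $X=\gamma(Y)$ of $[0,1]$ into itself whose difference quotients lie in $[-\vartheta,1]$. Along a curve, $E$ is 2-Lipschitz and $X+Y$ has slope at least $1-\vartheta$.

Code $Y\le1/2$ by $0$ and $Y\ge1/2$ by $1$. The points following a word $\omega$ of length $k$ form an interval of length $2^{-k}$, called its *lap*. After $k$ steps, the part of $\gamma$ over the lap becomes a graph $T_\omega\gamma$ over $[0,1]$. This is again a curve. The upper slope bound follows from (A1), and the lower one holds because $G$ is $\Lambda$-Lipschitz in $X$ and increasing in $Y'$.

Let $W$ be the supremum of $\prod_{t<k}|\partial_XG(X_t,Y_t)|$ over this part of $\gamma$. Where $X'\in\{0,1\}$ we take the factor to be $\Lambda$, so that the product is upper semicontinuous.

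**Lemma 2.** There is $\delta>0$ such that every curve $\gamma$ other than the diagonal admits words $\omega$, containing the symbol $1$, with $W$ arbitrarily small and $\max|E|\ge\delta$ on $T_\omega\gamma$.

*Proof. Step 1: following a small deviation.* Fix a large integer $t_1$, and take $\delta\le2^{-t_1}$. Suppose that $|E|=D\in(0,\delta]$ at some point of a curve. On an adjacent interval of length $D/4$ we have $D/2\le|E|\le2D$.

This interval meets at most two laps of each order $t<t_1$. By the slope bound on $X+Y$, we can remove at most $2t_1$ intervals, of total length at most $D/8$, so that on the remainder $|X_t+Y_t-1|\ge cD$ for all $t<t_1$. The remainder contains a lap of order $k$, where
$$2^{-k}\le\frac{D}{16(2t_1+1)}<2^{1-k}.$$
On this lap $|E_{t_1}|\asymp D$, by (A3).

Let $I=[1/4,3/4]$. If $Y_k\in I$, then $\varrho(Y_t)\ge2^{t-k}/4$ for $t<k$. Hence $|E_t|/\varrho(Y_t)\le256(2t_1+1)\vartheta^t$. Choose $t_1$ so that the sum of these bounds over $t\ge t_1$ is small. By (A4), whenever $Y_k\in I$,

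$$
|E_k|\asymp b^kD\asymp\vartheta^{2k},\qquad\prod_{t<k}|\partial_XG|\le Cb^k.\tag{A5}
$$

The constants do not depend on $\delta$. For small $\delta$ the image curve therefore takes the value $1/2$ at some $Y^*\in I$ with $|Y^*-1/2|\asymp b^kD$. We call a point with $X=1/2$ and $Y\in I\setminus\{1/2\}$ a *crossing*.

*Step 2: leaving the diagonal.* Append $j\ge3$ symbols $1$. Then $Y_t\in[5/8,3/4]$ for $k\le t\le k+j-3$. Take the least $j\ge3$ for which $|E_{k+j}|\ge\delta$ over the fixed point $Y=2/3$. If $\delta$ is small, (A4) applies during the stay in $[5/8,3/4]$. The deviations grow geometrically, so its errors have a bounded sum. Thus $W\le Cb^{k+j}\le C/D$. We now fix $\delta$.

*Step 3: using a crossing.* Let a curve have a crossing with $|Y^*-1/2|=r$. Suppose that its orbit has $D=|E_t|>0$ at a time $t$ larger than a suitable constant. Take a word of length $t$ followed by $Y^*$; its second symbol is $1$. If $D<\delta$, append the word from Steps 1 and 2.

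Since $D\le\Lambda^tr$, the resulting lap lies within $CD2^{-t}\le r/2$ of $Y^*$. There $|X-1/2|\le CD2^{-t}$. Also $\sin\pi X'\ge cr$, because $1-x'\ge\eta(1-f(y))$. By (A2), the first factor of $W$ is at most $CD2^{-t}/r$. We reach deviation $\delta$ with

$$
W\le C\,\frac{D2^{-t}}r\cdot\Lambda^t\cdot\frac1D=\frac{C\vartheta^t}r.\tag{A6}
$$

*Step 4: improving Step 2.* Consider the crossing produced in Step 1, for which $r\asymp b^kD$. Both coordinates of its orbit stay within $2^tr$ of $1/2,1,0,0,\dots$. Thus $X_t+Y_t\ne1$ while $2^tr<1/2$, and by (A3) we may use (A6) with $t\to\infty$ as $D\to0$. Together with (A5), this gives a word that reaches deviation $\delta$ with $W=o(1/D)$. Its lap lies within $D$ of the starting point.

*Step 5: conclusion.* On $\gamma$ we have $E(0)\ge0\ge E(1)$ and $E\not\equiv0$. So $|E|$ takes all small positive values, and by Step 1 some image of $\gamma$ has a crossing $Y^*$. If its orbit never meets the diagonal, let $t\to\infty$ in (A6).

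Otherwise let $t_0$ be the first time with $E_{t_0}=0$. Then $X+Y=1$ at time $t_0-1$. By (A3) and the slope bound, the point over $Y^*+e$ has $|E_{t_0}|\asymp e$ for small $e>0$. Apply Step 4 there. The full lap lies within $Ce$ of $Y^*$, so the first $t_0$ steps contribute $O(e)$ to $W$. The others contribute $o(1/e)$. Let $e\to0$. ∎

**Lemma 3.** There are finitely many periodic orbits $Q$ of (2) with the following properties.

- The $Y$-orbit avoids $\{0,1/2,1\}$, and the multiplier in $x$ has modulus at most $1/4$.
- If $\Omega$ is the word of $Q$, then $Q$ starts on a non-diagonal curve $\gamma_Q=T_\Omega\gamma_Q$.
- For every non-diagonal curve $\gamma$ there are $Q$ and $\omega$ such that $T_{\omega\Omega^j}\gamma'\to\gamma_Q$ as $j\to\infty$, uniformly for $\gamma'$ near $\gamma$.

*Proof.* The curves with $\max|E|\ge\delta/2$ form a compact set $\mathcal K$ in the uniform norm. Lemma 2, upper semicontinuity and compactness give $\rho\in(0,\delta/2)$ with the following property. Each $\gamma\in\mathcal K$ has a word that maps it into $\mathcal K$, with derivative product at most $1/4$ on the whole $\rho$-tube about $\gamma$.

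Choose a finite $\rho/4$-net in $\mathcal K$. The word of each net curve maps its $\rho$-ball, with Lipschitz constant $1/4$, into the $\rho/2$-ball of a net curve. Following successors leads to one of finitely many cycles. The word $\Omega$ of a cycle has an attracting fixed curve $\gamma_Q$.

Take for $Q$ the orbit of the point of $\gamma_Q$ over the periodic $Y$ with word $\Omega$. This word contains $1$, so $Y\ne0$ and its orbit avoids $\{0,1/2,1\}$. Finally, Lemma 2 sends every non-diagonal curve into $\mathcal K$. ∎

Fix $\lambda_0\in(\vartheta,1)$, and put $a_1=1$, $a_2=16$.

**Lemma 4.** For infinitely many $n$, every $Q$ and every $j\in\{1,2\}$ admit an orbit $(\bar x_t,\bar y_t)$ of (2) from $Q$ to some $Q'$ with itinerary

$$
\dots\Omega\Omega\,\alpha\ \big|\ 110\dots0\,\beta\ \big|\ 110^m\,\zeta\,\Omega'\Omega'\dots
$$

The bars mark the times $0$ and $n$. The words $\alpha,\beta,\zeta$ and the orbit $Q'$ do not depend on $n$, and the convergence at both ends is uniform in $n$. Moreover,

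$$
\bar y_n=\tfrac12(1+\Delta),\qquad a_j\Phi\lambda_0^n\le\Delta\le2a_j\Phi\lambda_0^n,\qquad2^{-m}\asymp\lambda_0^n.
$$

Here $\Phi$ is the positive odd multiple of $\pi/4$, determined by $\beta$, for which $\sin^2(2^{t-n}\Phi)$ follows this itinerary for $2\le t<n$.

We call such an orbit a *passage of type $j$*.

*Proof.* Steps 1 and 5 above give, for any non-diagonal curve, words of every large length whose image $\gamma$ has $\gamma(1/2)\ne1/2$. For such a $\gamma$,

$$
(T_{110^i}\gamma)(0)\ge c\qquad\text{for all }i\ge0,\tag{A7}
$$

with $c$ locally uniform in $\gamma$. Indeed, the drive $1/2,1,0,0,\dots$ gives $x_1\in[\eta,1)$ and $x_2\in(0,1-\eta]$. From then on $x$ follows $(1-\eta)f$, which preserves $[c,1-\eta]$ for small $c$.

Choose $\alpha$ with $(T_\alpha\gamma_Q)(1/2)\ne1/2$. By (A7), along a subsequence of $i$ common to all $Q$, the curves $T_{\alpha110^i}\gamma_Q$ converge to non-diagonal curves. Choose words $\beta$ of a common length so that the images of these limits differ from $1/2$ at $1/2$. Put $n=2+i+|\beta|$.

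By (A7) again, after the further word $110^m$ the curve has $E\ge c/3$ on $[0,c/3]$. At that time $Y=2^{m+2}\arcsin(\Delta)/\pi$. Choose $m$ so that the permitted values of $\Delta$ give an interval with left end in $(c/16,c/8]$. For large $n$ it lies in $[0,c/3]$.

Along a further subsequence, the intervals and the curves converge. Take a lap in the interior of the limit interval. By (A3) and the slope bound, only finitely many of its points reach the diagonal, so its image is a non-diagonal curve. Lemma 3 supplies the rest of $\zeta$. ∎

Starting from any $Q$, follow passages of alternating type. There are finitely many $Q$, so we obtain a closed chain containing both types. Cut each passage a large fixed number of periods before $\alpha$ and after $\zeta$. Between consecutive passages insert a *waiting phase* of $\ell$ periods of the common orbit $Q$. Select one passage of each type and call these two *active*.

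We choose $n$ first and $\ell$ afterwards. The symbol $o_\ell(1)$ denotes a quantity that tends to zero as $\ell\to\infty$ with $n$ fixed.

## Appendix B. A superstable three-class drive.

Let $\hat y_t$ be the periodic orbit of $f$ with the itinerary of the chain. On each passage and its preceding waiting phase, $\hat y_t=\bar y_t+o_\ell(1)$.

Consider $y(t+1)=Mf(y(t))$ on $[0,1]^3$, where $M$ has unit row sums and

$$
M_{cc'}=(1-\lambda+s_{cc'})p_{c'}\quad(c\ne c').
$$

The weights $p_c>0$ sum to one. The array $s_{cc'}$ is symmetric, with $s_{12}=0$, $s_{13}=s_1$ and $s_{23}=s_2$.

**Lemma 5.** For large $n$, and then large $\ell$, there is such a positive matrix, with $M_{cc}>1-\varepsilon$, and a periodic orbit with the following properties.

1. At time $0$ of active passage $j$, exactly the two classes other than $j$ equal $1/2$.
2. The Jacobian over one period has square zero.
3. The largest angular distance $e_t$ between a class and $\hat y_t$ is at most $C\lambda_0^t2^{t-n}$ for $0\le t\le n$ in an active passage. It is at most $C2^{-n}$ from the start of the preceding waiting phase to time $0$. At all other times it is $o_\ell(1)$.

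The constants do not depend on $n$ or $\ell$.

*Proof.* Start active passage $j$ with class $j$ at $1/2+2^{-n}\phi_j/\sqrt{p_j}$ and the others at $1/2$. Put $\lambda=\lambda_0L^{1/n}$. The seven unknowns range over the box

$$
|\phi_j-\Phi_j|\le\nu,\quad|s_j|\le s_*,\quad\tfrac12\le L\le4,\quad|p_1-\tfrac12|\le\nu,\quad\tfrac1{256}\le p_2\le\tfrac14.
$$

We take, in this order, $\nu$ small, $n$ large, $s_*\le1/n$ small, and $\ell$ large. Then $M$ is positive, and $M_{cc}>1-\varepsilon$ because $\lambda_0>\vartheta>1-\varepsilon$.

*Forward orbit.* First let $s_1=s_2=0$. Class $j$ has value $u$ and weight $p=p_j$, and the other two share a value $v$. With $w=pu+(1-p)v$ and $D=u-v$,

$$
w'=f(w)-4p(1-p)D^2,\qquad D'=4\lambda(1-u-v)D.
$$

Up to factors $1+O(4^{-n})$, we have $w_2=4^{2-n}\phi^2$ and $D_2=\lambda^24^{2-n}\phi^2/p$. The larger modulus $U$ of $u$ and $v$ obeys $U'\le4U(1+U)$. Hence $U_t\le C4^{t-n}$ for $2\le t\le n$, also for complex $\phi$ near $\Phi_j$. It follows that

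$$
w_{n-i}=4^{-i}\phi^2\big(1+O(4^{-i})\big),\qquad D_{n-i}=\lambda^{n-i}4^{-i}\frac{\phi^2}p\big(1+O(4^{-i})\big).
$$

For fixed $i$ and $n\to\infty$, the last $i$ steps apply $f^i$ to $w$ and multiply $D$ by $\lambda^i(f^i)'$. As $i\to\infty$, $f^i(4^{-i}a)\to\sin^2\sqrt a$. Therefore, uniformly on the box,

$$
u_n,v_n\to\sin^2\phi,\qquad\lambda_0^{-n}D_n\to\frac{L\phi\sin2\phi}{2p},\qquad\partial_\phi u_n,\ \partial_\phi v_n\to\sin2\phi.\tag{B1}
$$

The last limit follows from Cauchy's estimate. For real $\phi$ and $1\le t<n$, both $u_t$ and $v_t$ follow the prescribed itinerary and stay a fixed distance from $1/2$.

Let $z=y_{3-j}-y_3$ be the difference of the two initially equal classes. It vanishes identically when $s_j=0$, whatever the other $s$ is. At $s_1=s_2=0$, the derivative $\chi=\partial z/\partial s_j$ satisfies $\chi_1/D_1=-p/\lambda$ and

$$
\frac{\chi_{t+1}}{D_{t+1}}=\frac{1-2v_t}{1-u_t-v_t}\,\frac{\chi_t}{D_t}-\frac p\lambda.
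$$

The first fraction on the right is positive for $1\le t<n$, so $\chi_n/D_n<0$. For small $s_*$, therefore, $z_n$ has opposite strict signs on the faces $s_j=\pm s_*$.

*Backward orbit.* The matrix $M$ is symmetric in the Euclidean norm weighted by $p_c$, and its least eigenvalue is $\lambda+O(s_*)$. In that norm,

$$
\|y(t)-\hat y_t\mathbf 1\|\le\frac{\|y(t+1)-\hat y_{t+1}\mathbf 1\|}{(\lambda+O(s_*))\min_c4|1-y_c(t)-\hat y_t|}.\tag{B2}
$$

Iterate backwards from the starting point of an active passage, using $M^{-1}$ and the inverse branches of $f$ prescribed by the itinerary. The initial distance from $\hat y_0$ is $O(2^{-n})$. Along $\dots\Omega\Omega\alpha$, the orbit $\hat y$ stays a fixed distance from $0,1/2,1$, and $i$ consecutive factors $|f'|$ have product $\asymp2^i$. Since $2\lambda_0>1$, (B2) shows that the distance decays geometrically. It is $o_\ell(1)$ after the waiting phase, and remains so back to time $n+1$ of the previous active passage.

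Let $j$ be the type of that passage. Take one more inverse step, with opposite branches for class $j$ and the other two. We obtain a *target* for time $n$, continuous in the unknowns, with

$$
y_j=\tfrac12(1\pm\Delta_j)+o_\ell(1),\qquad y_c=\tfrac12(1\mp\Delta_j)+o_\ell(1)\quad(c\ne j).
$$

We choose $\pm$ to be the sign of $\sin2\Phi_j$.

Along the backward orbit ending at the first target, consider the gradient of $y_2$ at the start of passage 2 with respect to the state at that target. Normalize it to a unit row vector $r$. At every step after time $n$, the three values of $f'$ have the same sign, so the gradient at these times has entries of one sign. Over any fixed number $i$ of steps after time $n+1$, the Jacobian tends to a multiple of $M^i$ as $\ell\to\infty$. The rows of $M^i$ tend to $(p_1,p_2,p_3)$. At time $n$ the values of $f'$ are asymptotically equal in modulus, with class 1 opposite in sign. Hence $r$ tends to a multiple of $(p_1,-p_2,-p_3)$, with the same sign throughout the box.

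*Matching.* We require both forward orbits to hit their targets, which gives six equations. We also require $r\cdot\partial_{\phi_1}y(n)=0$. The Poincaré–Miranda theorem [16] states that a continuous map from a box in $\mathbb R^d$ to $\mathbb R^d$ has a zero if its $i$th component has opposite signs on the $i$th pair of faces. We pair equations and unknowns as follows.

- The equation for $y_j+y_3$ goes with $\phi_j$. By (B1), the mismatch is close to $-\cos2\phi_j$.
- The equation for $y_{3-j}-y_3$ goes with $s_j$, as shown above.
- The equation for $y_1-y_3$ in passage 1 goes with $L$. In units of $\Phi_1\lambda_0^n$, the forward value has modulus close to $1/2$ and $4$ on the two faces. The target lies in $[1,2]$, up to $o_\ell(1)$.
- The equation for $y_2-y_3$ in passage 2 goes with $p_2$. In units of $\Phi_2\lambda_0^n$, the modulus is close to $L/(2p_2)$. This is at least $64$ on one face and at most $8$ on the other. The target lies in $[16,32]$, up to $o_\ell(1)$.
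- The last equation goes with $p_1$. On its two faces, the left side has the sign of $\pm(2p_1-1)$.

All these signs are strict, so they persist for small $s_*$ and large $\ell$. A solution gives a periodic orbit with property 1.

At the start of passage 1, only a perturbation of class 1 survives the first step. By the last equation, it has no class-2 component at the start of passage 2, where the other components are erased. The Jacobian over this period is zero. This proves property 2 for every starting time.

At time $n$ the distance from $\hat y_n$ is $O(\lambda_0^n)$. By (B2), it is $O(\lambda_0^t4^{t-n})$ for $1\le t\le n$. There $\hat y_t(1-\hat y_t)\asymp4^{t-n}$. Concavity of $z(1-z)$ gives $|Z-\hat Z|\le C|z-\hat z|/\sqrt{\hat z(1-\hat z)}$, and hence the first bound in property 3. The others were obtained for the backward orbit. ∎

## Appendix C. Proof of Theorem 2.

**The driven ring.** Assign an arbitrary class to each site, and let $y_i(t)$ be the value of that class in Lemma 5. For now, ignore the feedback from the ring.

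At a uniform state, the Jacobian of the ring is $(1-\eta)f'(x)$ times a stochastic matrix. By Lemma 3, in a fixed neighbourhood of $Q$, one period of $Q$ is therefore $1/2$-Lipschitz in $x$ and $C$-Lipschitz in the drive. This holds uniformly in $N$. We cut the passages so that the waiting phases lie well inside these neighbourhoods.

A ring that enters a waiting phase near $Q$ leaves it within $o_\ell(1)$ of the next passage, or within $C2^{-n}+o_\ell(1)$ if that passage is active. Let $R_t$ be the largest angular distance between $x_i(t)$ and $\bar x_t$. By (A1),

$$
R_{t+1}\le\Lambda R_t+2e_t+o_\ell(1).
$$

On an inactive passage $R_t=o_\ell(1)$. On an active one, for large $\ell$,

$$
R_{n+1}\le C\vartheta^n+C\sum_{t=0}^n\vartheta^{n-t}\lambda_0^t\le C\lambda_0^n.
$$

At the end of the passage the error is at most $C\lambda_0^n\Lambda^m\le C\vartheta^m$, which is small for large $n$. The ring thus enters the next waiting phase near $Q'$.

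A full period therefore maps a fixed ball about the uniform state on $Q$ into itself. Its Lipschitz constant is at most $C(n)2^{-\ell}\le1/2$. The ring has an attracting periodic response, uniformly in $N$ and in the assignment of classes. We now fix $n$, $\ell$ and $M$, and call the period $T$.

**The graph.** Let $\delta>0$ be small. The matrix $(M_{cc'}-(1-\varepsilon)\delta_{cc'})/p_{c'}$ is symmetric and positive. Approximate its off-diagonal entries and the weights $p_c$ by rationals, solve for the diagonal, and clear denominators. This gives positive integers $\nu_c$ and $S_{cc'}=S_{c'c}$ such that $S=\sum_{c'}S_{cc'}\nu_{c'}$ is independent of $c$ and

$$
\big|(1-\varepsilon)\delta_{cc'}+\varepsilon S_{cc'}\nu_{c'}/S-M_{cc'}\big|\le\delta.
$$

Scaling the $S_{cc'}$, we may assume that $\nu_1+\nu_2+\nu_3\le\delta S$.

Take a prime $q$ larger than $1/\delta$ and all $S_{cc'}$, and order the $q+1$ directions of the plane $\mathbb F_q^2$. Class $c$ of $H$ consists of $\nu_c$ copies of this plane. Join two vertices of classes $c$ and $c'$ when their positions are distinct and differ along one of the first $S_{cc'}$ directions. This variant of the classical net graphs [17] is regular, of degree $(q-1)S$.

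Let $\Pi_l$ average along the lines of direction $l$, and let $\Pi$ average over the plane. In the maximum norm, the coupling matrix of $H$ in (1) is within $O(\delta)$ of $\bar M+V$, and the feedback from the ring is $O(\delta)$. Here $\bar M$ acts as $M$ on class-constant vectors, and as $1-\varepsilon$ on vectors with zero mean on each class. The block of $V$ between two planes is

$$
\frac\varepsilon S\sum_{l\le S_{cc'}}(\Pi_l-\Pi).
$$

Thus $\|V\|\le2$, and $V$ annihilates class-constant vectors and maps into zero-mean vectors. For $l\ne l'$ we have $\Pi_l\Pi_{l'}=\Pi$. Hence $\|VJV\|\le2\delta\|J\|$ for every class-constant diagonal matrix $J$.

On zero-mean vectors, the Jacobian along the orbit of Lemma 5 is $((1-\varepsilon)I+V)J_t$, up to $O(\delta)$, where $J_t=\operatorname{diag}f'(y_i(t))$. Expand the product over two periods. A term with at most one factor $V$ contains a full period of consecutive matrices $J_t$. It vanishes, because every class visits $1/2$. Every other term is $O(\delta)$. On class-constant vectors, the product vanishes by Lemma 5.

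Up to $O(\delta)$, the Jacobian of the whole multiplex over one period is therefore block triangular with bounded blocks. The ring block has norm at most $1/2$, and the square of the other diagonal block is $O(\delta)$. Over $j$ periods the norm is at most $C2^{-j}+C_j\delta$. The orbit equations hold up to $O(\delta)$.

Choose $j$ large and then $\delta$ small. Lemma 1, applied with period $jT$, gives a uniformly stable periodic orbit of (1) for every labelling of the copies of $H$. The same estimates hold after a small change of $\varepsilon$.

**The pattern.** Let $K=\lfloor gN/|H|\rfloor$. Use $K$ copies of $H$ to fill three consecutive arcs, where arc $c$ holds their class-$c$ vertices, listed copy by copy. Place each remaining copy on $|H|$ consecutive sites, in an arbitrary order that may vary from copy to copy.

Start at the beginning of a waiting phase, with the ring uniform on $Q$ and each class on the orbit of Lemma 5. For small $\delta$, this solution enters the ball of Lemma 1 after a fixed number of periods. It therefore converges to the periodic orbit uniformly in $N$. By induction on $t$, in the copies numbered $i$ with $Pt<i\le K-Pt$, the variables at time $t$ depend only on layer and class. The periodic orbit is therefore coherent in the interior of the three arcs.

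Every remaining block contains all three classes. At the start of active passage 1, the values of $f$ on classes 1 and 3 differ by some $c_0>0$. For small $\delta$, they differ by at least $c_0/2$ on the true orbit. Suppose that the $x_i$ in a block and its $P$-neighbourhood differ by at most $w$ at this time and the next. Subtracting the ring equations of a class-1 site and a class-3 site gives $\eta c_0/2\le5w$. Hence $\operatorname{osc}(\xi)\ge\eta c_0/10$ throughout the remaining arc. ∎
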